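\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Martin boundary of a degenerate RBM for all parameters]{Martin boundary of a degenerate reflected Brownian motion in a quadrant: arbitrary drift and reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
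We study an obliquely reflected Brownian motion in the quadrant whose noise acts along one antidiagonal direction. Petit showed that its Martin boundary is an arc of minimal points when the drift is positive and the reflections point outward. We determine the Martin boundary, and give formulae for all positive harmonic functions, for every drift and reflection matrix for which the process exists and is transient. The boundary is an arc of minimal points, a segment with only two minimal points, or a single point. Explicit inequalities separate the three regimes, and all critical cases are included. We also prove uniqueness in law and a necessary and sufficient condition for transience.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Context}
The Martin boundary of a transient process consists of the limits at infinity of quotients of its Green's functions. It describes all the positive harmonic functions. For non-degenerate reflected Brownian motion, the required asymptotics were obtained in the half-plane in \cite{EF} and in a wedge in \cite{FKP}; see \cite{F} for a survey. The degenerate process studied here arises from the gaps between three colliding particles \cite{IK}. In the recurrent case, its invariant measure was computed in \cite{FIKR,DFF}.

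The work closest to ours is that of Petit \cite{P}. In the notation below, he assumes that
\begin{equation}\label{petit}
\mu_1,\mu_2>0,\qquad r_1,r_2>-1,\qquad |r_1r_2|<1 .
\end{equation}
He proves that the Martin boundary is an arc of minimal points, and he writes the harmonic functions as compensation series in the sense of \cite{AWZ}. In the remark following his Theorem~3, he asks what a negative drift component does to the boundary. He also notes that for other reflections he cannot show that the remainder of his series tends to zero.

We remove all three assumptions in \eqref{petit} and settle both points. A negative drift component can make the boundary non-minimal or reduce it to a point. When some $r_i<-1$, the remainder does not tend to zero, and we compute its limit.

From \cite{P} we take the functional equation, the parametrisation of the kernel, the compensation series, the splitting of the Green's function into three integrals (see also \cite{FKP}), and the use of growth rates to prove minimality. Solving the difference equation by a quotient of Gamma functions times a periodic function is the method of Dreyfus, Flin and Franceschi \cite{DFF} for the invariant measure. For random walks in the quadrant, boundaries with only two minimal points were found in \cite{IKR}, and a classification into parameter regions is given in \cite{I}.

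\subsection*{Main results}
\subsubsection*{The process, assumptions}
Let $v=(1,-1)$ and $\mu\in\R^2$, and let $R$ be the matrix with columns $R_1=(1,r_1)$ and $R_2=(r_2,1)$. The process is
\begin{equation}\label{sde}
Z_t=z+vB_t+\mu t+RL_t\in\R_+^2 .
\end{equation}
Here $B$ is a standard one-dimensional Brownian motion, and $L^i$ is continuous, non-decreasing, starts at $0$ and increases only when $Z^i=0$. Our only standing assumption is
\begin{equation}\label{S}\tag{S}
r_1r_2<1\qquad\text{or}\qquad r_1,r_2>0 .
\end{equation}
It is necessary and sufficient for \eqref{sde} to be solvable from every point, and the solution is then unique in law (Section~\ref{sec:def}). For $z=(a,b)$ we write $|z|=a+b$. We also set $t^\pm=\max(\pm t,0)$ and
\[
m=\mu_1+\mu_2,\qquad p_i=1+r_i,\qquad q_i=1/p_i,\qquad \alpha=q_1+q_2 .
\]
By scaling we take $m\in\{1,0,-1\}$. A general direction $v=(\sigma_1,-\sigma_2)$ is also recovered by scaling (Section~\ref{sec:gen}).

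\subsubsection*{Green's functions}
Let $G(z,A)=\int_0^\infty\P_z(Z_t\in A)\,dt$. The process is \emph{transient} if these measures are locally finite. By Proposition~\ref{prop:trans}, this happens exactly when, up to exchanging the coordinates, one of the following holds:
\begin{gather}
\mu_1+r_2\mu_2^->0,\label{T}\tag{T}\\
(\mu=0\text{ and }r_1+r_2>-2)\quad\text{or}\quad(\mu_1=-\mu_2>0\text{ and }r_2=-1).\label{T0}\tag{T$_0$}
\end{gather}
Under \eqref{T} we put
\[
D=\mu_1-(2+r_1^+)\,\mu_2^-
\]
and distinguish three regimes:
\[
\text{(A)}\ \ D>0,\qquad\quad \text{(B)}\ \ D\le0,\ r_1>0,\qquad\quad \text{(C)}\ \ D\le 0,\ r_1\le0 .
\]
Regime (A) forces $m=1$ and contains \eqref{petit}.

We write $g^{z_0}$ for the Lebesgue density of $G(z_0,\cdot)$. The \emph{Martin kernel} $k(z_0,\cdot)$ is the continuous density of $G(z_0,\cdot)$ with respect to $G(0,\cdot)$. We shall see that it exists in the open quadrant outside a bounded set depending on $z_0$. The \emph{Martin boundary} $\cM$ is the set of pointwise limits of $k(\cdot,z_n)$ as $|z_n|\to\infty$, with the topology of pointwise convergence. A locally bounded Borel function $h$ is \emph{harmonic} if $\E_zh(Z_t)=h(z)$ for all $z$ and $t$. A harmonic $h\ge0$ is \emph{minimal} if every harmonic function between $0$ and $h$ is a multiple of $h$.

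\subsubsection*{Asymptotics of Green's functions}
For $m=\pm1$ and $s\in\C$, define
\begin{gather*}
\zeta s=2\mu_2-s,\qquad \eta s=-2\mu_1-s,\qquad x(s)=\tfrac m2\,s\,\zeta s,\qquad y(s)=\tfrac m2\,s\,\eta s,\\
e_s(a,b)=e^{ax(s)+by(s)},\qquad \gamma_1(s)=x(s)+r_1y(s),\qquad \gamma_2(s)=r_2x(s)+y(s).
\end{gather*}
Now assume \eqref{T} and $m=1$. For $s$ large and positive, respectively large and negative, set
\[
F_1(s)=\gamma_1(s)\,\E_z\!\int_0^\infty e^{y(s)Z^2_t}dL^1_t,\qquad F_2(s)=\gamma_2(s)\,\E_z\!\int_0^\infty e^{x(s)Z^1_t}dL^2_t .
\]
These are functions of the starting point $z$, and they extend meromorphically in $s$ to $\C$. With $2/0=\infty$, let
\[
H(s)=e_s+F_1(s)+F_2(s),\qquad s_+=\min\Big\{\mu_2,\,2\mu_2,\,\frac2{p_2^+}\Big\},\qquad s_-=-\min\Big\{\mu_1,\,\frac2{1+r_1^+}\Big\}.
\]
Regime (A) is exactly the case $s_-<s_+$. In that regime we define
\[
h_s=H(s)\quad(s_-<s<s_+),\qquad h_{s_\pm}=\lim_{s\to s_\pm}|s-s_\pm|^{j_\pm}h_s .
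\]
Here $j_+=1$ if $s_+\ne\mu_2$; $j_+=0$ if $s_+=\mu_2$ and $\gamma_2(\mu_2)=0$; and $j_+=-1$ otherwise. The exponent $j_-$ is defined in the same way from $s_-$, $-\mu_1$ and $\gamma_1$. In regime (B) we define
\[
h_*=e_{\eta s_-}+F_2(\eta s_-),\qquad c_+=\frac{-2\mu_2}{\mu_1-r_2\mu_2},\qquad c_-=\frac{s_-(s_--\eta s_-)}{\eta s_-}.
\]
The constant $c_+>0$ will be used whenever $\mu_2<0$.

We locate a distant point $z=(a,b)$ by $\ell=|z|$ and by its direction $\fs=\mu_2-b/\ell\in[-\mu_1,\mu_2]$. With $\cN$ the standard normal distribution function, put
\[
E_s=e_s(-z)=e^{\ell(s^2/2-\fs s)},\qquad P_\pm=E_{s_\pm}\,\cN\big(\pm\sqrt\ell\,(\fs-s_\pm)\big).
\]

\begin{theorem}[Asymptotics]\label{thm:asym}
Assume \eqref{T} and $m=1$. The functions $h_s$ and $h_*$ are harmonic and strictly positive. For every $z_0$, the following hold as $\ell\to\infty$.
\begin{itemize}
\item In regime \textup{(A)},
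\[
g^{z_0}(z)\sim\begin{cases}
h_s(z_0)\,E_\fs/\sqrt{2\pi\ell}&\text{if }\fs\to s\in(s_-,s_+),\text{ or }\fs\to s=s_+\text{ and }j_+=0,\\
h_{s_+}(z_0)\,P_+&\text{if }\liminf\fs\ge s_+\text{ and }j_+=1,\\
h_{s_+}(z_0)\big(b+\frac1{|\gamma_2(\mu_2)|}\big)E_\fs/\sqrt{2\pi\ell^3}&\text{if }\fs\to s_+\text{ and }j_+=-1.
\end{cases}
\]
The symmetric statements hold if $\limsup\fs\le s_-$.
\item In regime \textup{(B)}, $g^{z_0}(z)\sim c_+P_++c_-h_*(z_0)P_-$, uniformly in $\fs$.
\item In regime \textup{(C)}, $g^{z_0}(z)\sim g^0(z)$, uniformly in $\fs$.
\end{itemize}
\end{theorem}

\subsubsection*{Explicit expressions for the harmonic functions}
For $m=1$, let $\rho_1(s)=-\gamma_1(s)/\gamma_1(\eta s)$ and $\rho_2(s)=-\gamma_2(s)/\gamma_2(\zeta s)$. The compensation series are
\begin{align*}
\Psi_1(s)&=\rho_1(s)e_{\eta s}+\rho_1(s)\rho_2(\eta s)e_{\zeta\eta s}+\rho_1(s)\rho_2(\eta s)\rho_1(\zeta\eta s)e_{\eta\zeta\eta s}+\cdots,\\
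\Psi_2(s)&=\rho_2(s)e_{\zeta s}+\rho_2(s)\rho_1(\zeta s)e_{\eta\zeta s}+\rho_2(s)\rho_1(\zeta s)\rho_2(\eta\zeta s)e_{\zeta\eta\zeta s}+\cdots .
\end{align*}

\begin{theorem}[Explicit expressions]\label{thm:expl}
\textup{(i)} Assume \eqref{T} and $m=1$, and let $z\ne0$. If $r_1,r_2\ge-1$, then $F_i=\Psi_i$. If $r_2<-1$, then, as meromorphic functions,
\[
F_2(s)=\Psi_2(s)+\Theta\,\gamma_2(s)W(s),\qquad F_1(s)=\Psi_1(s)-\Theta\,\gamma_2(s)W(\zeta s),
\]
where, with $s_2=2\mu_2-2q_2$,
\begin{align*}
W(s)&=\frac{\Gamma(q_2-\frac s2)\,\Gamma(\mu_2+q_1-\frac s2)}{\Gamma(1-q_1-\frac s2)\,\Gamma(1+\mu_2-q_2-\frac s2)},\\
\Theta&=\frac{\Gamma(1-\alpha)\,\Gamma(1+\mu_2-2q_2)}{2(\mu_1-r_2\mu_2)\,\Gamma(\mu_2+q_1-q_2)}\,\big(e_{s_2}+\Psi_1(s_2)\big).
\end{align*}
If $r_1<-1$, exchange the coordinates and replace $s$ by $-s$. The functions $h_s$ and $h_*$ are continuous on $\R_+^2$, which determines their values at the corner.

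\textup{(ii)} Assume $m\le0$, $r_1,r_2>-1$, and either \eqref{T} or $\mu=0$. The following function $u$, with $u(0)=0$, is harmonic and non-constant. If $m=0$,
\[
u(a,b)=q_2\int_0^{a+b}\chi(t)\,dt-\chi(a+b)\,\omega(b),\qquad \omega(b)=\int_0^be^{2\mu_1t}dt,\quad \chi(t)=\omega(t)^{\alpha-1}e^{-2\mu_1q_2t}.
\]
If $m=-1$, then for any sufficiently large $c$,
\begin{gather*}
u=\frac1{2\pi i}\int_{c+i\R}V(s)\Big[\Big(\frac12+\frac{q_2}s\Big)e_s-\Big(\frac12+\frac{q_2}{\zeta s}\Big)e_{\zeta s}\Big]ds,\\
V(s)=\frac{\Gamma(\frac s2-\mu_2-q_2)\,\Gamma(\frac s2+1-q_1)}{\Gamma(\frac s2+1+q_2)\,\Gamma(\frac s2-\mu_2+q_1)} .
\end{gather*}
\end{theorem}

Our main result covers every transient case.

\begin{theorem}[Martin boundary]\label{thm:martin}\leavevmode
\begin{itemize}
\item In regime \textup{(A)}, the map $s\mapsto h_s/h_s(0)$ is a homeomorphism from $[s_-,s_+]$ onto $\cM$, and every point of $\cM$ is minimal. Each non-negative harmonic function equals $\int h_s/h_s(0)\,\pi(ds)$ for a unique finite measure $\pi$.
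\item In regime \textup{(B)}, $\cM$ is a non-trivial line segment and only its endpoints are minimal. Each non-negative harmonic function is a non-negative combination of the endpoints. These are $1$ and $h_*/h_*(0)$ if $m=1$. They are $1-u/\sup u$ and $1-u/\inf u$ if $m\le0$, the latter being $1$ when $\inf u=-\infty$.
\item In regime \textup{(C)} and under \eqref{T0}, $\cM=\{1\}$ and all non-negative harmonic functions are constant.
\end{itemize}
\end{theorem}

\begin{rem}
For example, take $r_2=0$ and $\mu_1>0>\mu_2$. With normal reflection, $r_1=0$, the boundary is an arc if $\mu_1>2|\mu_2|$ and a point otherwise. For any $r_1>0$, the arc gives way instead to a non-minimal segment, at $\mu_1=(2+r_1)|\mu_2|$.

When $m\le0$ we obtain the Martin boundary directly. We do not compute equivalents of $g^{z_0}$ itself in that case.
\end{rem}

\subsection*{Plan of the article}
Section~\ref{sec:def} constructs the process and characterises transience. Sections~\ref{sec:fe} to~\ref{sec:martin} treat $m=1$: we continue the Laplace transforms, compute them, invert them, and deduce the boundary. Section~\ref{sec:neg} treats $m\le0$, and Section~\ref{sec:gen} removes the normalisation.

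\section{Definition of the process and transience}\label{sec:def}

A \emph{solution} is an adapted triple $(Z,L,B)$ satisfying \eqref{sde} on some filtered space, where $B$ is a Brownian motion of the filtration. Let $\cA_1=\{a=0\}$ and $\cA_2=\{b=0\}$ be the axes, and let $\cG=\frac12\partial_v^2+\mu\cdot\nabla$. We shall often use
\begin{align}
S_t&:=|Z_t|=S_0+mt+p_1L^1_t+p_2L^2_t,\label{St}\\
U_t&:=Z^1_t-r_2Z^2_t=U_0+p_2B_t+(\mu_1-r_2\mu_2)t+(1-r_1r_2)L^1_t.\label{Ut}
\end{align}
Put $T_n=\inf\{t:S_t\ge n\}$ for real $n>0$, and let $\tau$ be the hitting time of the corner. By the occupation times formula, a solution spends zero time on the axes.

If \eqref{S} fails, no solution starts at $0$. Indeed, then $r_2<0$ and $r_1r_2\ge1$, so $U\ge0$ and \eqref{Ut} forces $p_2=0$. Likewise $p_1=0$. Thus $S_t=mt$ with $m>0$, and It\^o's formula for $ab/|z|$ gives $L_1^1+L^2_1=\infty$, because $\int_0^1dt/S_t=\infty$.

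From now on \eqref{S} holds. It provides $\lambda,w\in(0,\infty)^2$ with $R\lambda\in(0,\infty)^2$, $w\cdot R_i>0$ and $w\cdot v\ne0$. It also implies that some $p_i$ is positive. We use the oscillation inequality \cite[Theorem 5.1]{W}: if c\`adl\`ag paths satisfy $z=\psi+Rl\in\R_+^2$, where $l^i\ge0$ is non-decreasing and increases only when $z^i\le\delta$, then on every interval
\begin{equation}\label{osc}
\operatorname{Osc}(z)+\operatorname{Osc}(l)\le C_R\,(\operatorname{Osc}(\psi)+\delta).
\end{equation}
In particular, $L_t$ and $\sup_{t'\le t}S_{t'}$ have all exponential moments. The test functions below are analogues of those in \cite{VW}.

\begin{lemma}\label{lem:test}
\textup{(i)} For each $n$, $\E T_n$ is bounded over all solutions, and $\E T_n\le Cn^2$ for $n\le1$.

\textup{(ii)} There are $\beta\in(0,1)$, $c,\delta>0$ and a function $f\asymp|z|^\beta$, smooth off the corner, such that $\partial_{R_i}f\ge0$ on $\cA_i$ and $\cG f\ge c|z|^{\beta-2}$ for $0<|z|\le\delta$.

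\textup{(iii)} If $p_1+p_2>0$, then $\tau=\infty$ a.s.\ from every $z\ne0$.
\end{lemma}
\begin{proof}
(i) The increments of $w\cdot Z$ dominate those of $(w\cdot v)B_t+(w\cdot\mu)t$. So in each time interval of length $n^2$, the level $n$ is reached with conditional probability bounded below, uniformly for $n\le1$.

(ii) Let $\theta=b/|z|$ and $f=|z|^\beta\psi(\theta)$. The function $w\cdot z$ has this form, with $\beta=1$ and $\psi$ positive and affine, and it satisfies the boundary inequalities strictly. They persist if we lower $\beta$ slightly and add a small multiple of $\theta^2$ to $\psi$. Then $\cG f=\frac12\psi''|z|^{\beta-2}+O(|z|^{\beta-1})$ with $\psi''>0$.

(iii) The function $f_0=\log|z|-p_2\theta+\frac12(p_1+p_2)\theta^2$ satisfies
\begin{equation}\label{f0}
\partial_{R_i}f_0=0\text{ on }\cA_i,\qquad \cG f_0=\frac{p_1+p_2}{2|z|^2}+\mu\cdot\nabla f_0,\qquad\nabla f_0=O(1/|z|).
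\end{equation}
Near the corner, $f_0(Z)$ is a local submartingale bounded above, so it cannot tend to $-\infty$.
\end{proof}

The next result follows from \cite{HR} when $|r_1r_2|<1$. See \cite{IK,DFF} for existence in other cases, and \cite{TW} for the non-degenerate analogue.

\begin{theorem}[Existence and uniqueness]\label{thm:exist}
From every $z$ there is a solution, and the law $\P_z$ of $Z$ is unique. The family $(\P_z)$ is strong Markov and weakly continuous in $z$.
\end{theorem}
\begin{proof}
Up to $\tau$, the solution is obtained uniquely by applying the one-dimensional Skorokhod formula to each axis in turn. Restart it from $\eps R\lambda$ at each visit to the corner, adding $\eps\lambda$ to $L$. By \eqref{osc}, these processes are tight as $\eps\to0$, with continuous limit points. The limit points are solutions.

For uniqueness, fix $\kappa>0$ and a bounded continuous $\phi$. Let $\Delta(z)$ be the diameter of the set of values of $\E\int_0^\infty e^{-\kappa t}\phi(Z_t)dt$ over solutions from $z$. Given the past at a stopping time, a shifted solution is again a solution. Hence $\Delta(z)\le\E_z[e^{-\kappa\tau}]\Delta(0)$, and we must show that $\Delta(0)=0$.

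Let $\cA$ be the union of the axes $\cA_i$ with $p_i>0$, and take two solutions from $0$. By \eqref{St}, the set of levels $n\le2\eps$ with $Z_{T_n}\notin\cA$ has Lebesgue measure at most $m^+T_{2\eps}$. By Lemma~\ref{lem:test}(i), there is $n\in[\eps,2\eps]$ such that both solutions satisfy
\begin{equation}\label{exit}
\P(Z_{T_n}\notin\cA)\le C\eps,\qquad\E T_n\le C\eps^2 .
\end{equation}

Suppose that some $p_i\le0$. Then $\cA$ has a single point $z_n$ at level $n$. Optional stopping for $f(Z)$ gives $\P_{z_n}(T_\delta<\tau)\ge c\eps^\beta$. With \eqref{osc}, this yields $\E_{z_n}e^{-\kappa\tau}\le1-c'\eps^\beta$. Conditioning at $T_n$, we get $\Delta(0)\le C\eps+(1-c'\eps^\beta)\Delta(0)$. Since $\beta<1$, it follows that $\Delta(0)=0$.

Suppose that $p_1,p_2>0$. Then $\Delta=0$ off the corner, by Lemma~\ref{lem:test}(iii). The function $u_0=q_2|z|^\alpha/\alpha-b|z|^{\alpha-1}$ satisfies $\partial_{R_i}u_0=0$ on $\cA_i$ and $\cG u_0=O(|z|^{\alpha-1})$. Apply It\^o's formula to $u_0$ and to $f$ on $[T_{n'},T_n]$, and let $n'\to0$. This gives
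\[
|\E u_0(Z_{T_n})|\le Cn^{\alpha+1-\beta}\,\E\int_0^{T_n}S_t^{\beta-2}dt\le C'n^{\alpha+1}.
\]
Now $u_0(n,0)=q_2n^\alpha/\alpha$ and $u_0(0,n)=-q_1n^\alpha/\alpha$. So \eqref{exit} gives $\P(Z_{T_n}=(n,0))=q_1/\alpha+O(\eps)$ for both solutions. Their exit laws are therefore within $O(\eps)$ in total variation, and $\Delta(0)\le C\eps$ for all small $\eps$.

Thus the one-dimensional marginals are unique. Uniqueness in law and the strong Markov property follow by the usual conditioning argument \cite[Section 6.2]{SV}. Continuity follows from tightness and uniqueness.
\end{proof}

\begin{lemma}\label{lem:apriori}
Assume \eqref{T}, and that $m>0$ or $r_1r_2\le1$. Then for every $\eps>0$,
\[
\E_z\int_0^\infty e^{-\eps S_t}\,(dt+dL^1_t+dL^2_t)\le C_\eps e^{\eps|z|}.
\]
\end{lemma}
\begin{proof}
There is a vector $w'$ with $w'\cdot\mu>0$ and $w'\cdot R_i>0$. Take $w$ if $\mu_2\ge0$. Take $(1,-r_2)+\delta w$ with $\delta$ small if $\mu_2<0$ and $r_1r_2\le1$. Take $(1,1)$ otherwise. Normalise so that $\|w'\|_\infty=1$. For small $\eps$, the function $\phi=e^{-\eps w'\cdot z}$ satisfies $\cG\phi\le-c\phi$, $\partial_{R_i}\phi\le-c\phi$ and $e^{-\eps|z|}\le\phi\le e^{\eps|z|}$. It\^o's formula concludes.
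\end{proof}

Condition \eqref{T} is the criterion of \cite{HoR} for the non-degenerate process. The second case of \eqref{T0} has no counterpart there.

\begin{prop}[Transience]\label{prop:trans}
The process is transient if \eqref{T} or \eqref{T0} holds for some ordering of the coordinates. Otherwise it a.s.\ spends infinite time in some fixed compact set.
\end{prop}
\begin{proof}
Under \eqref{T}, Lemma~\ref{lem:apriori} leaves only cases with $r_2>0>\mu_2$. There $L^1_1\le\sup_{t\le1}(B_t+\mu_1t)^-$, and $L^1$ does not increase while $U>0$. Since $U$ has positive drift in \eqref{Ut}, the probability that $U_t>n$ for all $t\ge1$ is bounded below over $|z|\le n$. As $S\ge U$, the time spent in $\{|z|\le n\}$ has a geometric tail.

In the second case of \eqref{T0}, $S$ is non-decreasing, and Lemma~\ref{lem:test}(i) applies.

Let $\mu=0$. If $p_1+p_2>0$, then \eqref{f0} gives $\cG e^{-\kappa f_0}\le-c|z|^{-\kappa-2}$ for small $\kappa>0$. So $\E\int_{T_1}^\infty S_t^{-\kappa-2}dt<\infty$, and the process is transient. If $p_1+p_2\le0$, then $f_0(Z)$ is a local supermartingale, bounded below until $\{|z|\le1\}$ is hit. This set is hit a.s., since $f_0\to\infty$ at infinity and every $T_n$ is finite.

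In all remaining cases we may assume that $\mu_2<0$ and $d:=\mu_1-r_2\mu_2\le0$, with $(p_2,d)\ne(0,0)$. Start from $(n,0)$ with $n$ large, and disregard events of probability $O(n^{-1/2})$. On $[0,n^3]$, the one-dimensional reflection of $-B_t+\mu_2t$ stays below $\sqrt n$, while $n+p_2B_t+d\,t$ goes below $-|r_2|\sqrt n$. By \eqref{Ut}, $Z$ hits $\cA_1$ at height at most $\sqrt n$.

From there it returns to $\cA_2$ at a level at most $n/2$. If $\mu_1<0$, this follows from the same argument with the coordinates exchanged. If $\mu_1\ge0$, then until that return $L^1_t\le\sup_{t'\le t}|B_{t'}|$. So the return occurs before time $n^{3/4}$, at a level $O(n^{3/4})$.

The failure probabilities are summable along levels that are at least halved at each step. Moreover, an axis is hit a.s.\ from any point. Hence some compact set is hit from every point with probability at least $1/2$, and therefore a.s. In both recurrent cases, \eqref{osc} and the strong Markov property show that a neighbourhood of the compact set is occupied for an infinite time.
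\end{proof}

\section{Functional equation and analytic continuation}\label{sec:fe}

In Sections~\ref{sec:fe} to~\ref{sec:martin} we assume \eqref{T} and $m=1$, so that $\mu_1>0$. Then $x(s)-y(s)=s$, $x(\zeta s)=x(s)$, $y(\eta s)=y(s)$, $\eta\zeta s=s-2$, and
\begin{equation}\label{gam}
\gamma_1(s)=\tfrac s2\,(2+p_1\eta s),\qquad\gamma_2(s)=-\tfrac s2\,(2-p_2\zeta s).
\end{equation}
Set $\varphi(x,y)=\E_z\int_0^\infty e^{(x,y)\cdot Z_t}dt$, $\varphi_1(y)=\E_z\int_0^\infty e^{yZ^2_t}dL^1_t$ and $\varphi_2(x)=\E_z\int_0^\infty e^{xZ^1_t}dL^2_t$. By Lemma~\ref{lem:apriori}, these converge when $\Re x,\Re y<0$. With $\gamma(x,y)=\frac12(x-y)^2+\mu_1x+\mu_2y$, It\^o's formula gives
\begin{equation}\label{fe}
-\gamma(x,y)\varphi(x,y)=e^{(x,y)\cdot z}+(x+r_1y)\varphi_1(y)+(r_2x+y)\varphi_2(x).
\end{equation}
The functions $\Phi_1=\varphi_1\circ y$ and $\Phi_2=\varphi_2\circ x$ are holomorphic on
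\[
\Omega_1=\{\Re s>-\mu_1,\ \Re y(s)<0\}\quad\text{and}\quad\Omega_2=\{\Re s<\mu_2,\ \Re x(s)<0\}
\]
respectively, and $F_i=\gamma_i\Phi_i$. These domains meet $\R$ in $(0,\infty)$ and $(-\infty,-2\mu_2^-)$. Put $N_i(s)=e_s+F_i(s)$.

\begin{prop}[Continuation]\label{prop:cont}
The functions $\Phi_i$ extend meromorphically to $\C$. Their poles lie in a closed discrete set $\mathcal E\subset\R$ independent of $z$, and
\begin{equation}\label{sys}
F_2(s)=\rho_2(s)N_1(\zeta s),\qquad F_1(s)=\rho_1(s)N_2(\eta s).
\end{equation}
On compact subsets of $\C\setminus\mathcal E$ they are $O(e^{C|z|})$. For fixed $z$ and $|\Im s|\ge1$,
\begin{equation}\label{growth}
|F_2(s)|\le K|s|^2e^{K(\Re x(s))^+}\qquad\text{if }\Re s\le-2\mu_2^-,
\end{equation}
and symmetrically for $F_1$. In each vertical strip, $F_i(s)=O(e^{K'|\Im s|^2})$ as $|\Im s|\to\infty$.
\end{prop}
\begin{proof}
From $x-y=s$ we get $\zeta\Omega_2\subset\Omega_1$ and $\eta\Omega_1\subset\Omega_2$. Since $\gamma(x(s),y(s))=0$, equation \eqref{fe} gives the two identities \eqref{sys} on $\Omega_2$ and $\Omega_1$ respectively. Therefore
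\begin{equation}\label{step}
F_2(s)=\rho_2(s)e_{\zeta s}+\rho_2(s)\rho_1(\zeta s)\big(e_{s-2}+F_2(s-2)\big).
\end{equation}
The sets $\Omega_2+2n$ increase to $\C$, and the $\rho_i$ have only real poles. This gives the continuation of $\Phi_2$, then that of $\Phi_1$, and the bound in $z$.

The $\rho_i$ are bounded on $|\Im s|\ge1$. If $\Re s\le-2\mu_2^-$, both exponentials in \eqref{step} have modulus at most $e^{|z|\Re x(s)}$, and $\Re x(s-2)\le\Re x(s)-2$. After at most $2+(\Re x(s))^+/2$ steps we reach $\{\Re x\le-1\}$, where $\Phi_2$ is bounded. This proves \eqref{growth}. A fixed number of further steps covers any strip.
\end{proof}

\begin{prop}[First poles]\label{prop:poles}
$F_2$ has no pole in $(-\infty,s_+)$, and $F_1$ has none in $(s_-,\infty)$. At $s_+$, $F_2$ has at most a simple pole, and none if $s_+=\mu_2$. In regimes \textup{(A)} and \textup{(B)}, $F_1$ has at most a simple pole at $s_-$, and none if $s_-=-\mu_1$. Moreover $N_1(0)=1$, and if $\mu_2<0$ then $(s_+-s)F_2(s)\to c_+$ as $s\to s_+$.
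\end{prop}
\begin{proof}
On the half-line $s>-2\min(\mu_1,1)$ we have $\eta s\in\Omega_2$ and $\Phi_1(s)=-N_2(\eta s)/\gamma_1(\eta s)$. By \eqref{gam}, the only possible pole there is a simple one at $-2/p_1$. If $p_1<0$, this point lies in $\Omega_1$ and is not a pole. The half-line contains $(s_-,\infty)$, and it contains $s_-$ outside regime (C). Also, $\rho_1$ is regular at the fixed point $-\mu_1$ of $\eta$. This proves the claims on $F_1$, and shows that $F_1(0)=0$.

For $s\le2\mu_2$ we have $\zeta s\ge0$, so $N_1(\zeta s)$ is regular. The poles of $F_2$ there are thus poles of $\rho_2$, which lie in $\{2\mu_2,2/p_2\}\setminus\{\mu_2\}$. If $p_2<0$, then $2/p_2\in\Omega_2$ by \eqref{T}, so it is not a pole of $F_2$. Finally, if $\mu_2<0$ then $s_+=2\mu_2$ and $(s_+-s)\rho_2(s)\to-2\mu_2/(1-p_2\mu_2)=c_+$.
\end{proof}

By \eqref{sys},
\begin{equation}\label{H}
H(s)=N_1(s)+\rho_2(s)N_1(\zeta s)=\gamma_2(s)\big(\Phi_2(s)-\Phi_2(\zeta s)\big).
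\end{equation}
If $j_+=-1$, then $\rho_2(\mu_2)=-1$, so $H(s_+)=0$. The same holds at $s_-$. Hence the limits defining $h_{s_\pm}$ exist.

\begin{lemma}\label{lem:harm}
All Laurent coefficients of $H$ and all residues of $F_1$ are harmonic in $z$. In particular, $h_s$ and $h_*$ are harmonic.
\end{lemma}
\begin{proof}
For $s\in\Omega_2$, the Markov property gives
\[
\Phi_2(s;z)-\E_z\Phi_2(s;Z_t)=\E_z\int_0^te^{x(s)Z^1_{t'}}dL^2_{t'} .
\]
By Proposition~\ref{prop:cont} and \eqref{osc}, this identity extends to $\C\setminus\mathcal E$. Its right side is entire and $\zeta$-invariant. So $H(s)$ is harmonic by \eqref{H}, and Cauchy's formula gives the claim for its coefficients. The same argument shows that $F_1(s;z)-\E_zF_1(s;Z_t)$ is entire. Finally, in regime (B) we have $q_1\le|\mu_2|$ and $q_1<1$. Hence $s_-=-2q_1>-\mu_1$, and by \eqref{sys} the residue of $F_1$ there is $c_-h_*$, with $c_->0$.
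\end{proof}

\section{The compensation method and its remainder}\label{sec:comp}

\begin{proof}[Proof of Theorem~\ref{thm:expl}(i)]
The coefficients of $\Psi_i$ grow at most geometrically, while the $n$th exponential is $O(e^{-c|z|n^2})$. So for $z\ne0$ the $\Psi_i$ are meromorphic, and they satisfy \eqref{sys} in place of the $F_i$.

If $p_1,p_2\ge0$, then $S$ is non-decreasing. Hence $\varphi_2(x)=O(e^{|z|\Re x})$ as $\Re x\to-\infty$, and iterating \eqref{step} gives $F_i=\Psi_i$, as in \cite{P}.

Let $p_2<0$. Then \eqref{S} gives $p_1>0$ and $\alpha<1$, and \eqref{T} gives $\mu_2>q_2$. With $t=-s/2$, formula \eqref{gam} yields
\[
\rho_2(s)\rho_1(\zeta s)\frac{\gamma_2(s-2)}{\gamma_2(s)}=\frac{(t+1-q_1)(t+1+\mu_2-q_2)}{(t+q_2)(t+\mu_2+q_1)}=\frac{W(s)}{W(s-2)} .
\]
By \eqref{step}, $\Pi=(F_2-\Psi_2)/(\gamma_2W)$ is therefore $2$-periodic. Consider the sector $\Re s\le-K-2|\Im s|$, with $K$ large. There $\Phi_2$ and $\Psi_2$ are holomorphic and bounded. Also, $1/W$ is holomorphic with polynomial growth, by Stirling's formula. Every $s$ has a translate by $2\mathbb Z$ in the sector, of modulus $O(1+|\Im s|)$. So $\Pi$ is entire, periodic and of polynomial growth. It is thus constant in $s$.

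By \eqref{sys}, $F_1(s)-\Psi_1(s)=-\Pi\,\gamma_2(s)W(\zeta s)$. To find $\Pi$, note that $\gamma_2(s_2)=0$ and $\zeta s_2=2q_2\in\Omega_2$. Hence
\[
e_{s_2}+F_1(s_2)=-\gamma_2(s_2)\Phi_2(2q_2)=0 .
\]
The denominators in $\Psi_1(s_2)$ are $\gamma_1(\eta(s_2+2n))$ and $\gamma_2(s_2+2n+2)$, for $n\ge0$. None vanishes, by \eqref{gam}, because $s_2>0$, $\eta s_2<0$ and $p_1>0$. As $\gamma_2(s)=-\frac{p_2}2s(s-s_2)$, we obtain
\[
e_{s_2}+\Psi_1(s_2)=\Pi\lim_{s\to s_2}\gamma_2(s)W(\zeta s)=\Pi\,\frac{-p_2s_2\,\Gamma(\mu_2+q_1-q_2)}{\Gamma(1-\alpha)\,\Gamma(1+\mu_2-2q_2)} .
\]
All three Gamma arguments are positive, and $-p_2s_2=2(\mu_1-r_2\mu_2)$. Thus $\Pi=\Theta$. The case $p_1<0$ is symmetric, since then $\mu_1>q_1$.

These formulae and Cauchy's formula show that $h_s$ and $h_*$ are continuous off the corner. Each of them is $O(e^{C|z|})$ and satisfies $h(z)=\E_z\int_0^1h(Z_t)dt$. Since no time is spent at the corner, Theorem~\ref{thm:exist} and \eqref{osc} give continuity there too.
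\end{proof}

\begin{rem}
The remainder that \cite{P} needs to vanish is the one obtained by iterating \eqref{step} for $\Phi_2$. When $r_2<-1$, it converges to $\Theta W(s)$. The function $\Theta$ is not identically zero, because $e_{s_2}$ dominates $\Psi_1(s_2)$ far along $\cA_2$.
\end{rem}

\section{Laplace inversion and saddle-point method}\label{sec:inv}

In this section $e_s$, $F_i$, $N_i$ and $H$ are evaluated at a fixed $z_0$. Write
\[
I_c[F]=\frac1{2\pi i}\int_{c+i\R}F(s)E_s\,ds .
\]

\begin{prop}\label{prop:green}
For $\ell$ large, $G(z_0,\cdot)$ has the continuous density
\[
g^{z_0}(z)=J_1+J_2,\qquad J_1=I_{c_1}[F_1],\quad J_2=I_{c_2}[N_2],\qquad c_1>s_-,\ c_2<s_+ .
\]
\end{prop}
\begin{proof}
On $\Re x=\Re y=-1$ we have $\Re\gamma\le-1$. Dividing \eqref{fe} by $-\gamma$ gives $G(z_0,\cdot)=G_0+G_1+G_2$, where the $e^{-a-b}G_j$ are tempered distributions whose Fourier transforms are the three resulting terms. The first, $G_0$, is the Green's measure of the unreflected process. For $\ell>|z_0|$, its density is the Gaussian integral $I_c[e_s]$.

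For $\Re x=-1$, the roots of $\gamma(x,\cdot)$ are $Y^\pm=x-\mu_2\pm\sqrt{\mu_2^2-2x}$, and $\Re Y^-<-1<\Re Y^+$. Expand $-(r_2x+y)/\gamma$ in partial fractions in $y$. The term with pole $Y^-$ is the transform of a function carried by $b<0$. So on $b>0$,
\[
G_2(a,b)=\frac1{2\pi i}\int_{-1+i\R}\frac{(r_2x+Y^+)\,\varphi_2(x)}{\partial_y\gamma(x,Y^+)}\,e^{-ax-bY^+}dx=\frac1{2\pi i}\int_{\mathcal C}F_2(s)E_s\,ds .
\]
Here $s=x-Y^+$, so that $\partial_y\gamma=x'(s)$. The curve $\mathcal C$ is the left branch of the hyperbola $\Re x(s)=-1$, oriented upward. The integrals converge absolutely, since $\Re Y^+$ grows like $|\Im x|^{1/2}$.

The region between $\mathcal C$ and its vertical tangent contains no pole. In it, $\Re x(s)\ge-1$ and $|E_s|=e^{-\ell\Re x(s)+b\Re s}$. For $\ell\ge K+1$, \eqref{growth} bounds the integrand by $C|s|^2e^{-\Re x(s)+b\Re s}$. This decays exponentially in $|\Im s|$, because either $|\Re s-\mu_2|\ge|\Im s|/2$ or $\Re x(s)\ge\frac38|\Im s|^2$. We may therefore move $\mathcal C$ to its tangent, and then to $c_2+i\R$ by Proposition~\ref{prop:poles}. The term $G_1$ is symmetric, and $G$ does not charge the axes.
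\end{proof}

The phase is exactly quadratic: $E_s=E_\fs\,e^{\ell(s-\fs)^2/2}$. Let $F$ have only real poles and the growth in strips of Proposition~\ref{prop:cont}. A direct bound and Taylor's formula give
\begin{equation}\label{saddle}
I_c[F]=O\Big(\frac{E_c}{\sqrt\ell}\Big),\qquad I_\fs[F]=\frac{E_\fs}{\sqrt{2\pi\ell}}\Big(F(\fs)-\frac{F''(\fs)}{2\ell}+O(\ell^{-2})\Big),
\end{equation}
uniformly for $c$ and $\fs$ in a compact interval free of poles. Polar parts can be integrated exactly, by writing them as Laplace integrals:
\begin{equation}\label{polar}
\begin{gathered}
I_{c_2}\Big[\frac1{s_+-s}\Big]=P_+,\qquad I_{c_1}\Big[\frac1{s-s_-}\Big]=P_-,\\
I_{c_1}\Big[\frac1{(s-s_-)^2}\Big]=E_{s_-}\,\E\big[(\ell(s_--\fs)+B_\ell)^+\big].
\end{gathered}
\end{equation}
Suppose that the poles at $s_\pm$ are at most simple, and let $d_+=\lim(s_+-s)F_2(s)$ and $d_-=\lim(s-s_-)F_1(s)$. Following a classical device, we subtract the polar parts and move the lines of integration. This gives, uniformly in $\fs$,
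\begin{equation}\label{J}
J_2=d_+P_++O\big(E_{\fs\wedge s_+}/\sqrt\ell\big),\qquad J_1=d_-P_-+O\big(E_{\fs\vee s_-}/\sqrt\ell\big).
\end{equation}

\section{Proof of Theorem~\ref{thm:asym}}\label{sec:asym}

We first prove the asymptotics with $h(z_0)+o(1)$ in place of each $h(z_0)$. We then show that $h(z_0)>0$.

\subsection{Regime (A)}
In the first and third cases, both lines can be moved to $\fs+i\R$, so $g^{z_0}=I_\fs[H]$. The first case follows from \eqref{saddle}.

In the third case, \eqref{H} writes $H$ as $\gamma_2$ times a function that is odd about $\mu_2$. We have $\gamma_2(\mu_2)<0$, $\gamma_2'(\mu_2)=-1$ and $H'(\mu_2)=-h_{s_+}$. Hence $H''(\mu_2)=-2h_{s_+}/|\gamma_2(\mu_2)|$ and $H(\fs)=(h_{s_+}+o(1))\,b/\ell$. Again \eqref{saddle} concludes.

In the second case, $d_+=h_{s_+}$ and $J_1=O(E_\fs/\sqrt\ell)$. The Gaussian tail bound gives
\[
P_+\ge\frac{c\,E_{\fs\wedge s_+}}{1+\sqrt\ell\,(s_+-\fs)^+}.
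\]
So $J_1$ and the error term for $J_2$ in \eqref{J} are both $o(P_+)$.

\subsection{Regime (B)}
Here $s_+=2\mu_2\le s_-<0$ and $s_->\max(-2,-\mu_1)$. If $\fs\ge s_+$, then $E_{s_+}\le2P_+$. Otherwise $\fs<s_-$, and $E_\fs\le E_{s_-}\le2P_-$. Thus $E_{\fs\wedge s_+}\le2(P_++P_-)$, and the same bound holds for $E_{\fs\vee s_-}$. By \eqref{J},
\[
g^{z_0}=c_+P_++c_-h_*(z_0)P_-+o(P_++P_-).
\]
We shall also need that, as $\ell\to\infty$,
\begin{equation}\label{axes}
P_-/P_+\to0\ \text{ along }\cA_2,\qquad P_+/P_-\to0\ \text{ along }\cA_1 .
\end{equation}
Along $\cA_2$, $P_+\to1$ and $P_-\le e^{-\ell x(\mu_2\vee s_-)}$, where $x>0$ on $(2\mu_2,0)$. Along $\cA_1$, $P_-\sim e^{-\ell y(s_-)}$ and $P_+\le e^{-\ell y(s')}$, where $s'=\eta(s_+\wedge(-\mu_1))=\max(-2,-\mu_1)$. Since $y$ decreases on $[-\mu_1,\infty)$, we have $y(s')>y(s_-)$. This proves \eqref{axes}.

\subsection{Regime (C)}
Here $\mu_1\ge2$, $s_-=-2$ and $s_+=2\mu_2\le\fs$. Moreover $E_{-2}=e^{-2(\mu_1-2)a}E_{s_+}$. With $\xi=s+2$, we have
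\[
F_1(s)=\rho_1(s)N_2(\eta s),\qquad N_2(\eta s)=c_+/\xi+n_0(z_0)+O(\xi).
\]
Passing to subsequences, we may assume that $a\to\infty$ or that $a$ is bounded. In each case we find a positive equivalent of $g^{z_0}$ that does not depend on $z_0$.

\emph{Case $\mu_1>2$, $r_1<0$, and case $\mu_1=2$, $r_1=0$.} By \eqref{gam}, $\rho_1(-2)$ equals $-\frac{1/|\mu_2|-p_1}{1-p_1}>-1$ in the first case and $1$ in the second. By \eqref{J},
\[
g^{z_0}=c_+\big(P_++\rho_1(-2)P_-\big)+O(E_{s_+}/\sqrt\ell).
\]
The main term is at least $cE_{s_+}$. Indeed, $P_-\le E_{s_+}\le2P_+$, and $P_+\sim E_{s_+}$ when $\mu_1>2$.

\emph{Case $\mu_1>2$, $r_1=0$.} Now $F_1=c'/\xi^2+O(1/\xi)$, with $c'=2c_+(1+\mu_2)/\mu_2>0$. Let $Q\ge0$ be the last integral in \eqref{polar}. Then
\[
g^{z_0}=c_+P_++c'Q+O(E_{-2})+o(P_+).
\]
If $a\to\infty$, then $E_{-2}=o(P_+)$. If $a$ is bounded, then $Q\ge c\ell E_{-2}$. So $g^{z_0}\sim c_+P_++c'Q$.

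\emph{Case $\mu_1=2$, $r_1<0$.} Now $s_+=-2$, $\fs+2=a/\ell$ and $\rho_1(s)=-1+\xi/|r_1|+O(\xi^2)$. The main term in \eqref{J} is
\[
c_+(P_+-P_-)=c_+E_{-2}\big(2\cN(a/\sqrt\ell)-1\big).
\]
It dominates the error if $a\to\infty$. If $a$ is bounded, the error equals $I_\fs[H+2c_+/\xi]$. In $H=N_2(s)+\rho_1(s)N_2(\eta s)$ the term $n_0(z_0)$ cancels, and $H=-2c_+/\xi+c_+/|r_1|+O(\xi)$. Hence $g^{z_0}\sim c_+(2a+1/|r_1|)E_{-2}/\sqrt{2\pi\ell}$.

\subsection{Growth and positivity of the harmonic functions}
Let $\cR$ denote any function of $z$ that is $O(e^{\eps|z|})$ for every $\eps>0$. By Lemma~\ref{lem:apriori}, $F_i(s)=\cR$ locally uniformly in $s\in\Omega_i$. Note also that
\begin{equation}\label{es}
e_s=e^{\ell(\fs s-s^2/2)},\qquad e_{\zeta s}=e^{-2b(\mu_2-s)}e_s,\qquad e_{\eta s}=e^{-2a(\mu_1+s)}e_s .
\end{equation}

\begin{lemma}\label{lem:growth}
In regime \textup{(A)}, locally uniformly in $s\in(s_-,s_+)$,
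\[
|h_s-e_s|\le C(e_{\zeta s}+e_{\eta s})+\cR .
\]
There are affine functions $\lambda_\pm$, positive on $\R_+$, such that $h_{s_-}=\lambda_-(a)e_{\eta s_-}+\cR$ and, if $\mu_2>0$, $h_{s_+}=\lambda_+(b)e_{\zeta s_+}+\cR$. For $s_c=-2\mu_2^-$, the function $h_{s_c}$ is a positive constant. In regime \textup{(B)}, $h_*=e_{\eta s_-}+\cR$.
\end{lemma}
\begin{proof}
For $s\in(s_-,s_+)$ we have $\zeta s\in\Omega_1$ and $\eta s\in\Omega_2$, so the first bound follows from \eqref{sys}. If $\rho_i$ has a pole in this interval, that pole lies in $\Omega_i$, and near it we use $F_i=\cR$ instead.

If $\mu_2>0$, then $s_+$ and $\zeta s_+$ lie in $\Omega_1$. So \eqref{H} gives the claim at $s_+$, with $\lambda_+$ equal to
\[
s_+(\zeta s_+-s_+)/\zeta s_+,\qquad 2,\qquad 2b+2/|\gamma_2(\mu_2)|
\]
for $j_+=1,0,-1$ respectively. The claim at $s_-$ is symmetric, and the claim on $h_*$ holds because $\eta s_-\in\Omega_2$. Finally, $N_1(0)=1$ shows that $h_{s_c}$ equals $1$, $2$ or $c_+$ according as $\mu_2$ is positive, zero or negative.
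\end{proof}

Let $h$ be one of the functions $h_s$ or $h_*$. The asymptotics above and \eqref{axes} show that $h\ge0$. By Lemma~\ref{lem:growth}, $h$ is positive on non-empty open sets $O$ arbitrarily far from the corner. For interior $s\ne0$ these lie around the ray $\fs=s$. For $s_+$ with $\mu_2>0$ they lie along $\cA_2$, since $x(s_+)>0$. For $s_-$ and $h_*$ they lie along $\cA_1$, since $y(s_-)>0$.

From any $z_0$ the process enters the open quadrant. From there it can follow, with positive probability, a straight line to any interior point of higher level. Hence $G(z_0,O)>0$ when $O$ is far enough. So $h(z_0)=\E_{z_0}h(Z_t)>0$ for a suitable $t$. This completes the proof of Theorem~\ref{thm:asym}.\qed

\section{Harmonic functions and Martin boundary}\label{sec:martin}

We first prove the form of Martin's representation that we need. It holds in every transient case.

\begin{lemma}[Integral representation]\label{lem:rep}
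Let $I$ be a compact interval, and let $(k_\theta)_{\theta\in I}$ be functions on $\R_+^2$ that are pointwise continuous in $\theta$. Suppose that, for some Borel map $\theta(\cdot)$ into $I$ and every $z_0$,
\[
k(z_0,z)-k_{\theta(z)}(z_0)\to0\qquad\text{as }|z|\to\infty .
\]
Then every harmonic $h\ge0$ equals $\int_Ik_\theta\,\pi(d\theta)$ for some finite measure $\pi$.
\end{lemma}
\begin{proof}
Let $\phi=\kappa\mathbf 1_{\{n\le|z|\le n+1\}}$ and $A_t=\int_0^t\phi(Z_{t'})dt'$. The functions $f_t(z)=\E_z[e^{-A_t}h(Z_t)]$ decrease to a limit $f$. The Markov property gives $h(z)-f_t(z)=\E_z\int_0^t(\phi f_{t-t'})(Z_{t'})dt'$, so $h-f=G(\phi f)$ by dominated convergence. Thus, once $n$ is large enough for $z_0$,
\[
h(z_0)-f(z_0)=\int k(z_0,z)\,\pi_{n,\kappa}(dz),\qquad\pi_{n,\kappa}=\phi f\,G(0,\cdot).
\]
The measure $\pi_{n,\kappa}$ has mass at most $h(0)$. By the strong Markov property,
\[
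f(z_0)\le\sup_{|z|\le n+1}h(z)\cdot\E_{z_0}e^{-A_{T_{n+1}}},
\]
which tends to $0$ as $\kappa\to\infty$. Push $\pi_{n,\kappa}$ forward by $\theta$, and take weak limit points, first as $\kappa\to\infty$ and then as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:martin} for $m=1$]
In regime (C), apply Theorem~\ref{thm:asym} and Lemma~\ref{lem:rep} with $k_\theta=1$.

In regime (B), apply them with $I=[0,1]$ and
\[
k_\theta=1-\theta+\theta\frac{h_*}{h_*(0)},\qquad\theta(z)=\frac{c_-h_*(0)P_-}{c_+P_++c_-h_*(0)P_-}.
\]
By \eqref{axes} and continuity, every point of $I$ is a limit value of $\theta(z)$. The function $h_*$ is unbounded by Lemma~\ref{lem:growth}, so $k_0$ and $k_1$ are linearly independent. The assertions follow.

In regime (A), take $k_s=h_s/h_s(0)$, and let $\theta(z)$ be the point of $I=[s_-,s_+]$ nearest to $\fs$. The function $(s_+-s)^{j_+}(s-s_-)^{j_-}H(s)$ is holomorphic near $I$ and positive on $I$. So $k_s$ is continuous in $s$, and it is $O(e^{C|z|})$ uniformly in $s$ by Cauchy's formula. Theorem~\ref{thm:asym} gives $\cM=\{k_s:s\in I\}$, and Lemma~\ref{lem:rep} gives the representation. We claim that
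\begin{equation}\label{dirac}
k_{s_0}=\int k_s\,\pi(ds)\quad\Longrightarrow\quad\pi=\delta_{s_0}.
\end{equation}

By Lemma~\ref{lem:growth} and \eqref{es}, the exponential growth rate of $k_{s_0}$ in the direction $\fs$ is at most $(\fs s_0-s_0^2/2)^+$. Suppose that an interior point $s\notin\{0,s_0\}$ lies in the support of $\pi$. In the direction $\fs=s$, the integral then has rate at least $s^2/2$, which is too large. So $\pi$ is carried by $\{s_0,s_c,s_-,s_+\}$.

An atom at $s_-\ne s_0$ would give the rate $y(s_-)>y(s_0)^+$ along $\cA_1$. An atom at $s_+\notin\{s_0,s_c\}$ would require $\mu_2>0$, and would give the rate $x(s_+)>x(s_0)^+$ along $\cA_2$. Both are impossible. Finally, if $s_0\ne s_c$, then $k_{s_0}$ is unbounded while $k_{s_c}=1$, so there is no atom at $s_c$. This proves \eqref{dirac}.

It follows that $s\mapsto k_s$ is injective, hence a homeomorphism. If $h$ is harmonic and $0\le h\le k_{s_0}$, we represent $h$ and $k_{s_0}-h$ and apply \eqref{dirac} to the sum. This shows that $k_{s_0}$ is minimal.

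For uniqueness, we use Choquet's theorem: if a cone is a lattice and has a compact metrisable base, then each point of the base is the barycentre of a unique probability measure on the extreme points \cite[Section 10]{Ph}. The cone of non-negative harmonic functions is a lattice, the infimum of $h$ and $h'$ being $\lim_{t\to\infty}\E_z(h\wedge h')(Z_t)$. Its base $\{h(0)=1\}$ is a continuous image of the set of probability measures on $I$. It is therefore compact and metrisable for pointwise convergence.
\end{proof}

\section{The case $\mu_1+\mu_2\le0$}\label{sec:neg}

Assume that $m\le0$ and that \eqref{T} or \eqref{T0} holds. Under \eqref{T} we have $\mu_2<0$ and $m-p_2\mu_2>0$. Hence $p_2>0$, and also $D<0$.

By \eqref{St}, $S$ can increase only on an axis $\cA_i$ with $p_i>0$. So for $|z_0|<n$, the point $Z_{T_n}$ lies on such an axis. If some $p_i\le0$, this point is deterministic. Then $G(z_0,\cdot)=G(0,\cdot)$ on $\{|z|>n\}$, so $k=1$, and Theorem~\ref{thm:martin} follows from Lemma~\ref{lem:rep}. From now on, $p_1,p_2>0$.

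\subsection{The function $u$}
\begin{proof}[Proof of Theorem~\ref{thm:expl}(ii)]
We check that $\cG u=0$ off the corner, that $\partial_{R_i}u=0$ on $\cA_i$, that $u=O(|z|^\alpha)$ at the corner, and that $u=O(e^{C|z|})$. By Lemma~\ref{lem:test}(iii) and \eqref{osc}, $u(Z)$ is then a martingale from every $z\ne0$. The case $z=0$ follows by continuity.

Let $m=0$. In the coordinates $(\ell,b)$,
\[
\cG=\tfrac12\partial_b^2-\mu_1\partial_b,\qquad\partial_{R_1}=p_1\partial_\ell+r_1\partial_b,\qquad\partial_{R_2}=p_2\partial_\ell+\partial_b .
\]
The equations follow from $\omega'=1+2\mu_1\omega$ and $\chi'\omega=(q_2+(q_1-1)\omega')\chi$. The bounds are immediate.

Let $m=-1$. Then $\cG e_s=0$, $\eta\zeta s=s+2$, and
\[
\gamma_1(s)=p_1s\big(\tfrac s2+\mu_1+q_1\big),\qquad\gamma_2(s)=-p_2s\big(\tfrac{\zeta s}2+q_2\big).
\]
On $\Re s\ge c$, $V$ is holomorphic and $O(|s|^{-2\alpha})$. On vertical lines, $e_s$ and $e_{\zeta s}$ decay like $e^{-\ell|\Im s|^2/2}$. So $u$ is smooth off the corner, satisfies $\cG u=0$, and grows at most exponentially.

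The condition on $\cA_2$ holds because $(\frac12+\frac{q_2}s)\gamma_2(s)$ is $\zeta$-invariant. On $\cA_1$, the relation $\Gamma(t+1)=t\Gamma(t)$ shows that the integrand of $\partial_{R_1}u$ is $\Lambda(s)-\Lambda(s+2)$, where
\[
\Lambda(s)=p_1V(s)\big(\tfrac s2+q_2\big)\big(\tfrac s2+\mu_1+q_1\big)e^{by(s)} .
\]
Its integral vanishes by Cauchy's theorem. For small $\ell$, take $c=\ell^{-1/2}$. Since $e_{\zeta s}=e^{2b(s-\mu_2)}e_s$, the bracket in the definition of $u$ is $O\big((\ell|s|+|s|^{-1})e^{-\ell|\Im s|^2/2}\big)$. Integrating gives $u=O(\ell^\alpha)$.

Finally, on $\cA_2$ the bracket equals $q_2e^{ax(s)}x'(s)/x(s)$. Take the Laplace transform in $a$ and close the contour to the right. For real $s>c$ this gives
\begin{equation}\label{lap}
x(s)\int_0^\infty e^{-ax(s)}u(a,0)\,da=q_2V(s).
\end{equation}
In particular, $u(\cdot,0)$ is not constant.
\end{proof}

\subsection{The Martin kernel}
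\begin{lemma}\label{lem:dens}
On $\{a,b>0,\ |z|>|z_0|\}$, the measure $G(z_0,\cdot)$ has a continuous positive density.
\end{lemma}
\begin{proof}
By transience, $G$ charges the complement of every compact set. If $m=-1$, It\^o's formula shows that $G$ is a weak solution of $\frac12\partial_b^2g-\mu_2\partial_bg+\partial_\ell g=0$. This is a heat equation, so $G$ has a smooth density. By the strong maximum principle, a zero of the density would force it to vanish at all higher levels, which is impossible.

Let $m=0$, and put $\nu_i(d\ell)=\E_{z_0}\int_0^\infty\mathbf 1_{\{S_t\in d\ell\}}dL^i_t$. Given a test function $\phi\ge0$, solve $\cG f=-\phi$ on each segment $|z|=\ell$, with zero boundary values. It\^o's formula for $f$ gives
\[
G(z_0,d\ell\,db)=\sum_{i=1}^2K_i(\ell,b)\,\nu_i(d\ell)\,db .
\]
Here the $K_i$ are the inward boundary derivatives of the Dirichlet Green kernel of the segment, so they are smooth and positive. It\^o's formula for $\psi(\ell)$ and $\psi(\ell)\omega(b)$, with $\psi$ a test function, gives
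\[
(p_1\nu_1+p_2\nu_2)'=0,\qquad(p_1\omega\nu_1)'=r_1\omega'\nu_1+\nu_2
\]
as distributions on $(|z_0|,\infty)$. By the first identity, $p_1\nu_1+p_2\nu_2$ is a positive multiple of Lebesgue measure. By the second, the densities of the $\nu_i$ are continuous.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:martin}]
For $|z_0|<n$, let $\varpi=\P_{z_0}(Z_{T_n}=(n,0))$. Optional stopping and the strong Markov property give, for $|z|>n$,
\begin{align}
u(z_0)&=\varpi\,u(n,0)+(1-\varpi)\,u(0,n),\label{two}\\
g^{z_0}(z)&=\varpi\,g^{(n,0)}(z)+(1-\varpi)\,g^{(0,n)}(z).\notag
\end{align}
Since $u(\cdot,0)$ is analytic on $(0,\infty)$ and non-constant, \eqref{two} forces $u(n,0)\ne u(0,n)$ for all $n>0$. The difference thus has a constant sign. By \eqref{two}, $u(\cdot,0)$ and $u(0,\cdot)$ are then monotone in opposite directions. The first one increases, by its formula if $m=0$ and by \eqref{lap} if $m=-1$. In particular, $\sup u=\lim_{a\to\infty}u(a,0)>0$. Also $\inf u<0$: otherwise $u(0)=0$ and Lemma~\ref{lem:dens} would give $u\equiv0$.

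Eliminating $\varpi$ shows that $g^{z_0}(z)$ is affine in $u(z_0)$. Hence
\[
k(z_0,z)=1+\theta(z)u(z_0)\qquad\text{for }|z_0|<|z|,
\]
where $\theta$ is continuous on the open quadrant and does not depend on $z_0$. As $k\ge0$ and $u$ takes both signs, $\theta$ is bounded at infinity. By connectedness, its limit values form a compact interval $I$, and
\[
I\subset\{\theta:1+\theta u\ge0\}=[-1/\sup u,\,-1/\inf u].
\]
Apply Lemma~\ref{lem:rep} to the projection of $\theta(z)$ on $I$. It shows that every non-negative harmonic function is a multiple of $1+\theta u$ for some $\theta\in I$. So the inclusion is an equality. It remains to prove that $\sup u<\infty$ in regime (B), and that $\sup u=-\inf u=\infty$ in the other cases.

If $\mu=0$, then $u$ is homogeneous of degree $\alpha>0$, so it is unbounded in both directions. Now assume \eqref{T}. We claim that $\sup u<\infty$ if and only if $q_1<1$, that is, $r_1>0$. For $m=0$ this follows from $\chi(t)\asymp e^{2\mu_1(q_1-1)t}$ as $t\to\infty$.

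For $m=-1$, \eqref{lap} says that the positive measure $du(a,0)$ has Laplace transform $q_2V(s)$ at $x(s)$. The map $x$ is an increasing analytic bijection from $(\mu_2,\infty)$ onto $(-\mu_2^2/2,\infty)$, with $x(0)=0$. Condition \eqref{T} reads $-\mu_2-q_2>0$. So on $[0,\infty)$, the only factor of $V$ that can be singular is $\Gamma(\frac s2+1-q_1)$, and the other factors do not vanish. If $q_1\ge1$, then $V$ has a pole at $2(q_1-1)\ge0$, so the measure is infinite. If $q_1<1$, then $V$ is regular on $[0,\infty)$. By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{Wd}. The abscissa is therefore negative, and the measure is finite. This proves the claim.

Finally, let $r_1\le0$, so that $u(a,0)\to\infty$. Consider the process reflected on $\cA_2$ only. It returns to $\cA_2$ at arbitrarily large times, and its first coordinate has asymptotic speed $\mu_1-r_2\mu_2>0$. Started from $(n,0)$ with $n$ large, it avoids $\cA_1$ with positive probability, and it then coincides with $Z$. On this event $u(Z_t)$ is unbounded. A martingale that is bounded below converges, so $\inf u=-\infty$.
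\end{proof}

\section{From the normalised model to the general case}\label{sec:gen}

Let the noise act along $v=(\sigma_1,-\sigma_2)$, with $\sigma_1,\sigma_2>0$. For $c>0$, the process
\[
\tilde Z_t=c\,\big(Z^1_{t/c^2}/\sigma_1,\ Z^2_{t/c^2}/\sigma_2\big)
\]
solves \eqref{sde} with $\tilde\mu_i=\mu_i/(c\sigma_i)$, $\tilde r_1=r_1\sigma_1/\sigma_2$ and $\tilde r_2=r_2\sigma_2/\sigma_1$; compare \cite[Section 9]{P}. Choose $c$ so that $\tilde\mu_1+\tilde\mu_2\in\{1,0,-1\}$. The linear map carries harmonic functions and Martin kernels of one process to those of the other.

Conditions \eqref{S} and \eqref{T} and the sign of $r_1$ are unchanged. Theorem~\ref{thm:martin} therefore holds for all $\sigma_1,\sigma_2>0$. Condition \eqref{T0} and the harmonic functions are to be read in the new variables, and the regimes are determined by
\[
D=\frac{\mu_1}{\sigma_1}-\Big(2+\frac{\sigma_1}{\sigma_2}\,r_1^+\Big)\frac{\mu_2^-}{\sigma_2}.
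\]

\end{document}
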